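# THE SQ-UNIVERSALITY OF RELATIVE PRESENTATIONS OVER FREE PRODUCTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-relator product of three or more nontrivial groups is SQ-universal as soon as two of the factors have infinite images in it. The same holds for $m$ relators, $m+2$ factors, and $m+1$ infinite images. We also go one step below this range: adding $n$ generators and $n$ relators with nonsingular exponent-sum matrix to a group which is not finitely generated gives either the same group or an SQ-universal group. No assumptions on torsion are made.

*Key words*: relative presentations, one-relator products, SQ-universality, acylindrical hyperbolicity.

*MSC*: 20E06, 20F05, 20F06, 20F65.

## 1. Introduction

A group is *SQ-universal* if each countable group is a subgroup of one of its quotients. All acylindrically hyperbolic groups have this property [DGO17, Theorem 2.33]. So do one-relator groups with at least three generators [SaSc74] and, more generally, groups with two more generators than relators [BaPr78]. These two classes were later shown to be acylindrically hyperbolic in [MO15] and [Os15], respectively. Our aim is to extend the following relative result.

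**Klyachko theorem** [Kl06]. *Let $G$ be a nontrivial torsion-free group. For every $n\ge2$ and every $w\in G*F(x_1,\dots,x_n)$, the group $\langle G,x_1,\dots,x_n\mid w=1\rangle$ is SQ-universal.*

Here a relator is imposed on a free product of at least three groups, all but one of which are infinite cyclic. We allow all the factors to be arbitrary, and we allow at least as many relators as added generators. Let
$$
\tilde G=\langle G_1*\dots*G_l,\ x_1,\dots,x_n\mid w_1=\dots=w_m=1\rangle, \tag{1}
$$
where $n\ge0$ and the $w_j$ are elements of $\Pi=G_1*\dots*G_l*F(x_1,\dots,x_n)$. Denote by $H_i$ the image of $G_i$ in $\tilde G$, and by $l_\infty$ the number of indices $i$ for which $H_i$ is infinite. A single relator can destroy two factors, so some assumption excluding collapse is needed. Ours is
$$
n+l_\infty\ge m+1. \tag{$*$}
$$

**Theorem 1.** *If the groups $G_i$ are nontrivial, $n+l\ge m+2$, and $(*)$ holds, then $\tilde G$ is acylindrically hyperbolic and, in particular, SQ-universal.*

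For $l=m=1$ and $n\ge2$, condition $(*)$ is automatic, so Theorem 1 contains the Klyachko theorem. At the opposite extreme $n=0$, it gives the following.

**Corollary 1.** *A one-relator product of at least three nontrivial groups is SQ-universal if two of the factors have infinite images. In particular,*

1. *it is SQ-universal if three of the factors are left orderable;*
2. *if all factors are infinite simple groups, then it is trivial, or isomorphic to one of the factors, or SQ-universal.*

The Klyachko theorem fails for $n=1$. However, when a factor is not finitely generated, the inequality $n+l\ge m+2$ can be dropped, with only the obvious exception.

**Theorem 2.** *If $(*)$ holds and $G_1$ is not finitely generated, then either the natural mapping $G_1\to\tilde G$ is an isomorphism or $\tilde G$ is SQ-universal. The same is true for any $G_1$ whose letters occurring in $w_1,\dots,w_m$ lie in a subgroup $C$ with $|C\backslash G_1/C|\ge4$.*

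**Corollary 2.** *Let $G$ be a group which is not finitely generated.*

1. *If the matrix of exponent sums of $x_1,\dots,x_n$ in $w_1,\dots,w_n$ is nonsingular, then $\langle G,x_1,\dots,x_n\mid w_1=\dots=w_n=1\rangle$ either coincides with $G$ or is SQ-universal.*
2. *If $G$ is torsion-free and the exponent sum of $t$ in $w$ is nonzero, then $\langle G,t\mid w=1\rangle$ is SQ-universal, unless $w$ is conjugate to $gt^{\pm1}$ with $g\in G$.*

**Remark 1.** The inequalities in Theorem 1 are sharp. The group
$$\langle \langle a\rangle_2*\langle b\rangle_3,\ x_1,\dots,x_m\mid ab=x_2=\dots=x_m=1\rangle$$
is cyclic and has $n+l=m+2$ and $n+l_\infty=m$. The abelian group $\langle\langle g\rangle_\infty,t\mid gt=tg\rangle$ has $n+l=n+l_\infty=m+1$. Replacing $\langle g\rangle_\infty$ by $\mathbb Q$ in the last example, we get a group with infinite centre. So acylindrical hyperbolicity cannot be claimed in Theorem 2.

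**Remark 2.** We leave two questions open. First, we do not know whether Theorem 2 holds for, say, every noncyclic torsion-free $G_1$. Secondly, we cannot remove $(*)$ for three torsion-free factors and one relator. Section 2 shows that removing it is equivalent to the conjecture that a free product of two nontrivial torsion-free groups is never the normal closure of one element. For left orderable groups, this conjecture was proved in [CL25].

Theorems 1 and 2 rest on the following alternative. Put
$$
\chi=1-n+m-\sum_{i=1}^l\left(1-\frac1{|H_i|}\right),\qquad\text{where } \frac1\infty=0 .
$$
Condition $(*)$ implies that $\chi\le0$.

**Theorem 3.** *Suppose that $\chi\le0$ and $\tilde G$ is not acylindrically hyperbolic. Then $\chi=0$, every $G_i$ embeds in $\tilde G$, and no $w_j$ is a proper power in $\Pi$.*

The embedding assertion uses the recent solution of Howie's conjecture. A system of equations over a group is *nonsingular* if the rows of its exponent-sum matrix are linearly independent over $\mathbb Q$.

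**Solvability theorem** [OAI26]. *Every finite nonsingular system of equations over an arbitrary group has a solution in an overgroup.*

For example, these two theorems show that $\langle G,t\mid u^k=1\rangle$ is SQ-universal whenever $G$ is infinite, $k\ge2$, and the exponent sum of $t$ in $u$ is nonzero. In [KL12], this was proved for exponent sum one, provided that $k\ge3$ or $G$ has no involutions.

The geometric part of the argument is the next theorem. The 2-cells of our complexes are attached along closed edge paths, possibly trivial, and groups act by combinatorial automorphisms.

**Theorem 4.** *Let a group $\Gamma$ act on a simply connected 2-complex $X$ with finitely many orbits of cells, and with finite stabilisers of edges and 2-cells. Put*
$$
\chi(\Gamma,X)=\sum_\sigma\frac{(-1)^{\dim\sigma}}{|\Gamma_\sigma|},
$$
*where $\sigma$ runs over orbit representatives. Suppose that either $\chi(\Gamma,X)<0$, or $\chi(\Gamma,X)=0$ and $X$ carries a nonzero square-summable 2-cycle. Then $\Gamma$ is acylindrically hyperbolic.*

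The closest earlier result is Osin's theorem [Os15] that a finitely presented group which maps onto $\mathbb Z$ and has positive first $\ell^2$-Betti number is acylindrically hyperbolic. The groups (1) may be perfect and infinitely presented. So, in place of the HNN-decomposition used in [Os15], we build a hyperbolic space from the level sets of a harmonic function. The metric is modelled on Bowditch's annulus systems [Bow98]; see also [Sun19] and [PSZ24].

**Notation.** Groups act on the left, and $\Gamma_\sigma$ is the stabiliser of $\sigma$. We write $g\to\infty$ when $g$ leaves every finite subset of the group. A set of vertices is *connected* if the subgraph it spans is connected.

## 2. Proof of Theorem 1 and the corollaries

Suppose that $\tilde G$ is not acylindrically hyperbolic. By Theorem 3, we have $\chi=0$ and $H_i\cong G_i\ne1$ for all $i$. If some $H_i$ is finite, then $\chi<1-n+m-l_\infty\le0$. Otherwise, $\chi=1-n+m-l<0$. Both cases are impossible, which proves Theorem 1.

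The first assertion of Corollary 1 is the case $n=0$, $m=1$. Assertion 2 follows because a simple factor either embeds or dies.

For assertion 1, kill all factors except three left orderable ones. By [CL25, Theorem B], if $A$ and $B$ are nontrivial left orderable groups and $w$ is not conjugate into $A$, then $A$ embeds in $(A*B)/\langle\!\langle w\rangle\!\rangle$. Free products of left orderable groups are left orderable, and a nontrivial relator is conjugate into at most one factor. Hence two of the three factors embed.

In Corollary 2, the group $G$ embeds by the solvability theorem, so $(*)$ holds and Theorem 2 applies. For torsion-free $G$, the mapping $G\to\langle G,t\mid w=1\rangle$ is surjective only if $w$ is conjugate to some $gt^{\pm1}$ [CR01].

Finally, we verify the equivalence in Remark 2. Every torsion-free group embeds in a torsion-free simple group, by the usual iterated HNN-extension making all nonidentity elements conjugate. If $w$ normally generates $A*B$, then $(A*B*S)/\langle\!\langle w\rangle\!\rangle\cong S$, which is not SQ-universal for a countable simple $S$.

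Conversely, assume the conjecture and enlarge the three factors to torsion-free simple groups. If two of them died, killing the third would contradict the conjecture. So two factors embed, and Corollary 1 applies to the original group.

## 3. The complex of a relative presentation

Let $T$ be the graph with vertex set $\Pi\sqcup\bigsqcup_i\Pi/G_i$ and with edges from $g$ to $gx_k$ and from $g$ to $gG_i$, for all $g\in\Pi$ and all $k,i$. It is a Bass–Serre tree of $\Pi$. Let $N$ be the kernel of $\Pi\to\tilde G$, and put $Y=N\backslash T$. The vertex set of $Y$ is $\tilde G\sqcup\bigsqcup_i\tilde G/H_i$.

Edge stabilisers in $T$ are trivial, so Bass–Serre theory gives
$$
N=K*F(Z). \tag{2}
$$
Here $K$ is a free product of conjugates of the groups $N\cap G_i$, one for each vertex in $\bigsqcup_i\tilde G/H_i$. The free group $F(Z)$ is identified with $\pi_1(Y)$, and the projection $N\to F(Z)$ takes $u$ to the image of the geodesic $[1,u]$.

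Choose a lift $\hat g\in\Pi$ of each $g\in\tilde G$, and put $r_{g,j}=\hat gw_j\hat g^{-1}$. Attach to $Y$ a 2-cell $\sigma_{g,j}$ along the image of the geodesic $[\hat g,\hat gw_j]$, and call the resulting complex $X$.

The normal closure of the elements $r_{g,j}$ *in $N$* is $N$, and their images in $\pi_1(Y)$ are represented by the attaching loops. Hence $X$ is simply connected. The group $\tilde G$ acts on $X$, freely on edges and on 2-cells, and
$$
\chi(\tilde G,X)=1+\sum_i\frac1{|H_i|}-(l+n)+m=\chi .
$$

## 4. Proof of Theorem 2

**Lemma 1.** *If $X$ carries no nonzero square-summable 2-cycle, then the group $P$ of elements of $\tilde G$ fixing two given distinct vertices $v,v'$ is trivial or infinite cyclic.*

**Proof.** Let $C_2$ be the free $\mathbb Z\tilde G$-module of finite 2-chains, and take an integral 1-chain $\gamma$ with $\partial\gamma=v'-v$. For $p\in P$, there is a unique $c(p)\in C_2$ with $\partial c(p)=p\gamma-\gamma$. By uniqueness,
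$$
c(pq)=c(p)+pc(q). \tag{3}
$$
We claim that
$$
c(p)\notin(p-1)C_2\quad\text{for }p\ne1. \tag{4}
$$
Indeed, if $c(p)=(p-1)\xi$, then $\gamma-\partial\xi$ is a $p$-invariant finite chain with boundary $v'-v$. The action on edges is free, so $p$ has finite order $k>1$ and this chain lies in the image of $1+p+\dots+p^{k-1}$. Then the coefficient of $v$ in its boundary is divisible by $k$, a contradiction.

If $p\ne1$ had finite order $k$, then (3) would give $(1+p+\dots+p^{k-1})c(p)=0$. In a free module, this implies $c(p)\in(p-1)C_2$. So $P$ is torsion-free.

Let $F\ne1$ be a two-generated subgroup of $P$. By (4), $H^1(F,C_2)\ne0$, and hence $H^1(F,\mathbb ZF)\ne0$. By Stallings' theorem [St68], $F$ is cyclic or a nontrivial free product. By Grushko's theorem, $F$ is therefore free.

Suppose that $F$ has rank two, with basis $a,b$. For a 2-cell $\sigma$, let $\kappa_\sigma(p)$ be the coefficient of $\sigma$ in $c(p)$. By (3), the function $\kappa_\sigma$ changes along only finitely many edges of the Cayley tree of $F$. Thus it is constant on each branch outside a large ball.

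Given two such branches, take a unit flow $\theta$ which comes from infinity through the first branch and goes to infinity through the second, dividing evenly at each vertex of these branches. It is square-summable. Therefore,
$$
\sum_{p\in F,\ s\in\{a,b\}}\theta(p,ps)\,pc(s)
$$
is a square-summable 2-chain. Its boundary is $\sum\theta(p,ps)(ps\gamma-p\gamma)=0$, so the chain vanishes. Its coefficient at $\sigma$ is the difference between the values of $\kappa_\sigma$ on the two branches. Hence $\kappa_\sigma$ takes one value $\xi(\sigma)$ outside a finite set.

Letting $q\to\infty$ in (3), we get $\xi=c(p)+p\xi$. So $\xi(p^{-1}\sigma)=\xi(\sigma)-\kappa_\sigma(p)$ is zero for all but finitely many $p\in F$. Also, $\xi$ vanishes outside the finitely many $F$-orbits meeting the supports of $c(a)$ and $c(b)$. Thus $\xi\in C_2$, which contradicts (4).

So $P$ is locally cyclic. By (3), $c$ induces a homomorphism from $P$ to the group of $P$-coinvariants of $C_2$, which is free abelian. If $p\ne1$ is in its kernel, then $c(p)$ is a finite sum $\sum(q_i-1)\xi_i$. The elements $p$ and $q_i$ are powers of one element $q\in P$, say $p=q^k$. Then $kc(q)=c(p)=0$ in the torsion-free group $C_2/(q-1)C_2$, contrary to (4). Thus $P$ is a locally cyclic subgroup of a free abelian group, and so is cyclic. ∎

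The next lemma uses the standard small cancellation construction, as in [LS77, Section V.11] and [Kl06, Section 5]. The extra point is that the relators must commute with all elements fixing long segments of their axes.

**Lemma 2.** *Suppose that $|C\backslash A/C|\ge4$ and, for some $y\in B\setminus C$, the group $C\cap yCy^{-1}$ is trivial or infinite cyclic. Then $A*_CB$ is SQ-universal.*

**Proof.** Choose $a_1,a_2\in A\setminus C$ with $a_2\notin Ca_1^{\pm1}C$. Let $\mathcal W$ be the set of nonempty products of the eight words $a_i^{\pm1}y^{\pm1}$, and put $u_i=a_iya_i^{-1}y^{-1}\in\mathcal W$.

For $U\in\mathcal W$, the group $D(U)=C\cap UCU^{-1}$ is the pointwise stabiliser of the geodesic from the edge $C$ to the edge $UC$ in the Bass–Serre tree. Hence it is trivial or infinite cyclic, and
$$
D(UV)=D(U)\cap UD(V)U^{-1}\qquad(U,V\in\mathcal W). \tag{5}
$$

*We claim that, for some $U_0\in\mathcal W$, the group $D(U_0)$ centralises $U_0$, $u_1$, and $u_2$.* We may assume that all groups $D(U)$ are infinite. By (5), all groups $D(V)$ and $U^{-1}D(U)U$ then lie in one commensurability class, and this class is preserved by each $U\in\mathcal W$. Taking $U=a_1y^{\pm1}$, we see that the class contains both $C\cap y^{-1}Cy$ and $C\cap yCy^{-1}$. So it is preserved by $y$, and hence by $a_1$ and $a_2$.

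The commensurator of an infinite cyclic group $\langle z\rangle$ maps to the abelian group $\mathbb Q^*$, by sending $g$ to $q/p$ when $gz^pg^{-1}=z^q$. Consequently, the commutators $u_1$ and $u_2$ centralise some $z\in C\setminus\{1\}$.

Among the nonempty positive words in $u_1,u_2$, choose $U_0$ with the least index $|D(U_0):\langle z\rangle|$. For any positive word $W$, possibly empty, minimality gives $D(U_0WU_0)=D(U_0)$. By (5), conjugation by $(U_0W)^{-1}$ maps the infinite cyclic group $D(U_0)$ into itself. It fixes $z$, so it is the identity on $D(U_0)$. This proves the claim.

Now let $S=\{s_1,s_2,\dots\}$ be a countable group. Writing $|\cdot|$ for syllable length, put $k_j=|U_0|+1000j$ and
$$
r_j=s_j\prod_{k=k_j+1}^{k_j+1000}U_0u_2u_1^ku_2\ \in\ (A\times S)*_CB .
$$
Each of the thousand *blocks* in this product has length between $4k_j$ and $9k_j$.

A passage of the axis of $r_j$ through a vertex of type $A\times S$ determines, after projection to $A$, one of the sets $Ca_1^{\pm1}C$ and $Ca_2^{\pm1}C$. Colour the passage 1 or 2 accordingly. Colours are preserved by translation and by reversal. The block with exponent $k$ contains a maximal run of $2k$ passages of colour 1. A maximal run of this length occurs once per period on the axis of $r_j$, and does not occur on the axes of the other relators.

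Suppose that the axes of $r_j$ and $gr_ig^{-1}$ share a segment of length at least $|r_j|/10$. This segment contains at least forty whole blocks. Comparing three consecutive long runs, we see that $i=j$ and that $g^{-1}$ acts on the stretch spanned by these runs as a power of $r_j$. After multiplying $g$ on the right by a power of $r_j$, we may assume that $g$ fixes this stretch.

The stretch includes the initial subword $U_0$ of a block. So $g\in pD(U_0)p^{-1}$ for some $p\in\langle s_j,U_0,u_1,u_2\rangle$. The last group centralises $D(U_0)$ and contains $r_j$. Hence $gr_jg^{-1}=r_j$.

Thus, two conjugates of the elements $r_j^{\pm1}$ coincide if they translate such a segment in the same direction. So the symmetrised set of relators satisfies $C'(1/6)$. By [LS77, Theorem V.11.2], the factor $A\times S$ embeds in the quotient by these relators. This quotient is generated by the images of $A$ and $B$, which proves the lemma. ∎

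We now prove Theorem 2. If $G_1$ is not finitely generated, then the subgroup $C$ generated by its letters in $w_1,\dots,w_m$ has infinitely many double cosets. So it suffices to prove the second assertion.

We may assume that $\tilde G$ is not acylindrically hyperbolic. Then $G_1$ embeds by Theorem 3, and $X$ has no nonzero square-summable 2-cycles by Theorem 4. Let $B$ be given by presentation (1) with $C$ in place of $G_1$. The group $C$ embeds in $B$, since it embeds in $\tilde G$. Hence $\tilde G=G_1*_CB$.

If $B=C$, then $\tilde G=G_1$. Otherwise, take $y\in B\setminus C$. The group $C\cap yCy^{-1}$ fixes the two distinct vertices $G_1$ and $yG_1$ of $X$. Lemmata 1 and 2 show that $\tilde G$ is SQ-universal.

## 5. Proof of Theorem 3

By Theorem 4, we have $\chi=0$ and $H_2(X)=0$.

To prove that the factors embed, we regard the lifted relators as equations. This use of coverings goes back to Howie [How81]; see also [NT22]. By (2), the equalities $r_{g,j}=1$ form a system of equations over $K$ with unknowns $Z$. The row of exponent sums of $r_{g,j}$ is the class of $\partial\sigma_{g,j}$ in $H_1(Y)$. These rows are linearly independent, because $H_2(X)=0$.

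Any $a\in K$ lies in the normal closure in $N$ of finitely many $r_{g,j}$. The solvability theorem gives a homomorphism from $K*F(Z)$ which kills these elements and is injective on $K$. So $a=1$. Thus $K=1$, and $N\cap G_i=1$ for all $i$.

Finally, suppose that $w_j=u^k$ with $k\ge2$. Let $\gamma$ be the chain in $Y$ given by the geodesic $[1,u]$. Then $\partial\sigma_{1,j}=(1+u+\dots+u^{k-1})\gamma$. If $u\ne1$ in $\tilde G$, then $\sigma_{1,j}-\sigma_{u,j}$ is a nonzero 2-cycle. If $u=1$ in $\tilde G$, then $\gamma=\partial\xi$ for an integral chain $\xi$, and $\sigma_{1,j}-k\xi$ is a nonzero 2-cycle. Both contradict $H_2(X)=0$.

## 6. Proof of Theorem 4. Level sets

From now on, $\Gamma$ and $X$ are as in Theorem 4, and $V$ is the vertex set of $X$. A vertex with finite stabiliser has finite degree. These degrees, and the numbers of 2-cells adjacent to edges, are uniformly bounded.

**Lemma 3.** *There is a nonconstant function $\varphi\colon V\to\mathbb R$ such that $d\varphi$ is square-summable and $\varphi$ is harmonic at every vertex with finite stabiliser.*

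**Proof.** Let $C^i$ be the space of square-summable $i$-cochains supported on the cells with finite stabilisers. The coboundary operators $d_0\colon C^0\to C^1$ and $d_1\colon C^1\to C^2$ are bounded and equivariant, and $d_1d_0=0$.

We use the von Neumann dimension over $\Gamma$, which is additive and vanishes only on the zero module [Lü02, Section 1.1]. The orbit of a cell $\sigma$ contributes $1/|\Gamma_\sigma|$ to the dimension of the corresponding $C^i$. Hence
$$
\dim(\ker d_1\cap\ker d_0^*)\ge\dim C^1-(\dim C^2-\dim\ker d_1^*)-\dim C^0=-\chi(\Gamma,X)+\dim\ker d_1^* .
$$
The space $\ker d_1^*$ consists of the square-summable 2-cycles, so the right-hand side is positive. Take a nonzero real element of $\ker d_1\cap\ker d_0^*$. Since $X$ is simply connected, it has the form $d\varphi$. ∎

Normalise $\varphi$ so that $\varphi(o)=0$ and $\varphi(o')=1$ for two adjacent vertices $o$ and $o'$. For $0<s<1$, let $A_s$ be the component of $\{\varphi\le s\}$ containing $o$, and let $B_s$ be the component of $V\setminus A_s$ containing $o'$. Every component of $V\setminus A_s$ is adjacent to $A_s$, so *both $B_s$ and $V\setminus B_s$ are connected*. The sets $B_s$ decrease as $s$ grows. Put
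$$
f(v)=\sup\{s: v\in B_s\},\qquad\text{where }\sup\varnothing=0 .
$$
Thus $v\in B_s$ for $s<f(v)$, and $v\notin B_s$ for $s>f(v)$.

Suppose that $u$ and $v$ are adjacent and $f(u)<s<f(v)$. Then $u\in A_s$ and $v\notin A_s$, so $\varphi(u)\le s<\varphi(v)$. Therefore $|df|\le|d\varphi|$, and $df$ is square-summable. In particular, $f$ takes only countably many values. Since edge stabilisers are finite, we also have
$$
f(gx)-f(gy)\to0\quad\text{as }g\to\infty,\qquad\text{for all }x,y\in V. \tag{6}
$$

**Lemma 4.** *Both $0$ and $1$ are limits of $f(go)$ along sequences of distinct elements $g\in\Gamma$.*

**Proof.** The function $f$ vanishes on the component $A$ of $\{\varphi\le0\}$ containing $o$. Suppose that $A$ is finite and all its vertices have finite stabilisers. By harmonicity, the set of vertices of $A$ where $\varphi|_A$ is least is closed under taking neighbours. Then $\varphi$ is constant, a contradiction.

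Hence there are a vertex $v$ and infinitely many $g$ with $gv\in A$. Along them, $f(go)\to0$ by (6). For the limit $1$, use the component of $\{\varphi\ge1\}$ containing $o'$, on which $f=1$. ∎

The next lemma is a form of the well-known connectivity of minimal cutsets (cf. [Ti07]). A set $B\subseteq V$ *cuts* a 2-cell if the cell has vertices both in and outside $B$.

**Lemma 5.** *Suppose that $B$, $B'$, and their complements in $V$ are connected, and that each of $B$ and $V\setminus B$ meets each of $B'$ and $V\setminus B'$. Then some 2-cell is cut by both $B$ and $B'$.*

**Proof.** Assume the contrary. Let $E$ be the set of edges which join $B$ to $V\setminus B$ and have both ends in $B'$. A 2-cell with an edge in $E$ has all its vertices in $B'$, so its boundary traverses $E$ an even number of times. Since $X$ is simply connected, the same is true of every closed path.

As $B'$ is connected, it contains an edge $e$ from $B$ to $V\setminus B$. Similarly, $V\setminus B'$ contains such an edge $e'$. Join the ends of $e$ and $e'$ by a path in $B$ and a path in $V\setminus B$. The resulting closed path traverses $E$ exactly once, a contradiction. ∎

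**Lemma 6.** *Let $\varepsilon>0$. For all but finitely many $g\in\Gamma$, every vertex $v$ satisfies*
$$
|f(v)-f(go)|\le\varepsilon\qquad\text{or}\qquad|f(g^{-1}v)-f(g^{-1}o)|\le\varepsilon .
$$

**Proof.** Let $\lambda(\sigma)$ be the oscillation of $f$ on the vertices of a 2-cell $\sigma$. The function $\lambda$ is square-summable, because $df$ is. Stabilisers of 2-cells are finite, so approximation of $\lambda$ by finitely supported functions gives
$$
\sum_\sigma\lambda(\sigma)\lambda(g^{-1}\sigma)\to0\quad\text{as }g\to\infty. \tag{7}
$$

By (6), we may assume that $|f(g^{\pm1}o')-f(g^{\pm1}o)|<\varepsilon/2$. Suppose that $v$ violates both inequalities of the lemma. Then there are intervals $I,J\subset(0,1)$ of length $\varepsilon/2$ with the following properties:

- for $s\in I$, the set $B_s$ separates $v$ from both $go$ and $go'$;
- for $t\in J$, the set $gB_t$ separates $v$ from both $o$ and $o'$.

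Moreover, $B_s$ separates $o$ from $o'$, and $gB_t$ separates $go$ from $go'$. So these five vertices occupy all four intersections in Lemma 5, and some 2-cell $\sigma$ is cut by both $B_s$ and $gB_t$.

Discard the countably many $s$ and $t$ which are values of $f$. Then only the countably many cells with $\lambda(\sigma)>0$ can occur. Each of them serves a set of pairs $(s,t)$ lying in a rectangle of area $\lambda(\sigma)\lambda(g^{-1}\sigma)$. Hence the sum in (7) is at least $\varepsilon^2/4$, which is possible for only finitely many $g$. ∎

**Lemma 7.** *There are numbers $0<s_0<s_1<1$ and an element $\tau\in\Gamma$ such that the sets $P=\{f\le s_0\}$ and $Q=\{f\ge s_1\}$ satisfy*
$$
\tau(V\setminus P)\subseteq Q\qquad\text{and}\qquad\tau o\in Q .
$$

**Proof.** Let $L\subseteq[0,1]^2$ be the set of limits of $(f(go),f(g^{-1}o))$ along sequences of distinct elements. It is symmetric in the two coordinates. For $(\alpha,\beta)\in L$ and $\varepsilon>0$, Lemma 6, applied with $\varepsilon/2$, gives an element $g$ such that
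$$
|f(go)-\alpha|\le\varepsilon,\qquad\text{and}\qquad|f(gu)-\alpha|\le\varepsilon\ \text{ whenever }\ |f(u)-\beta|>\varepsilon. \tag{8}
$$

If $L$ contains a point with $\alpha>\beta$, take $\varepsilon=(\alpha-\beta)/3$, $s_0=\beta+\varepsilon$, $s_1=\alpha-\varepsilon$, and $\tau=g$.

Otherwise, $L$ lies in the diagonal and, by Lemma 4, contains $(0,0)$ and $(1,1)$. Let $g_0$ and $g_1$ satisfy (8) for these two points with $\varepsilon=1/3$. Then $s_0=1/3$, $s_1=2/3$, and $\tau=g_1g_0$ are as required. ∎

## 7. Proof of Theorem 4. The hyperbolic space

By [Os16, Theorem 1.2], it suffices to show that $\Gamma$ is not virtually cyclic and acts on a geodesic hyperbolic space with a loxodromic WPD element.

A *wall with label* $g\in\Gamma$ is a pair $h=(h^-,h^+)$ equal to $(gP,gQ)$ or $(gQ,gP)$. Two walls *cross* if each side of one meets each side of the other.

Apply Lemma 6 with $\varepsilon<(s_1-s_0)/2$. Its first inequality fails on the whole of $P$ or on the whole of $Q$. Its second inequality fails on the whole of $gP$ or on the whole of $gQ$. So, for all but finitely many $g$, one of $P,Q$ is disjoint from one of $gP,gQ$. Thus there is a number $k$ such that
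$$
\text{the walls crossing any given wall have at most } k \text{ different labels.} \tag{9}
$$

Write $h\prec h'$ if $h^+\cup h'^-=V$. In this case $h^-\subseteq h'^-$ and $h^+\supseteq h'^+$, so the relation is transitive. A *chain from $U$ to $U'$* is a sequence $h_1\prec\dots\prec h_r$ of walls with distinct labels such that $U\subseteq h_i^-$ and $U'\subseteq h_i^+$ for all $i$. For nonempty sets $U$ and $U'$, let $(U|U')$ be the greatest length of such a chain. This number is symmetric in $U$ and $U'$, and is finite by (6). We abbreviate $\{y,z\}$ to $yz$. Put
$$
\rho(x,y)=(x|y)+1\quad\text{for }x\ne y,\qquad\rho(x,x)=0 .
$$

**Lemma 8.** *The function $\rho$ is a $\Gamma$-invariant Gromov hyperbolic metric on $V$.*

**Proof.** We prove three inequalities:
$$
(x|y)\le(x|yz)+(xz|y)+1, \tag{10}
$$
$$
(x|y)\ge(x|yz)+(xz|y)-k-2, \tag{11}
$$
$$
(x|yz)\ge\min\{(x|yu),(x|zu)\}-k-1. \tag{12}
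$$

In a chain from $x$ to $y$, if $z\notin h_i^+$, then $z\in h_j^-$ for all $j>i$. This gives (10).

For (11), take longest chains $h_1\prec\dots\prec h_r$ from $x$ to $yz$ and $h'_1\prec\dots\prec h'_s$ from $xz$ to $y$. Since $(x|y)\ge\max(r,s)$, we may assume that $r\ge2$ and $s\ge k+2$. The two chains have no common label, because only the walls of the first separate $x$ from $z$.

Suppose that some vertex $u$ lies outside $h_{r-1}^+\cup h'^-_{k+2}$. Then $u\in h_r^-\cap h'^+_j$ for all $j\le k+1$. The vertices $x,y,z,u$ show that $h_r$ crosses all these $h'_j$, contrary to (9). Hence
$$
h_1\prec\dots\prec h_{r-1}\prec h'_{k+2}\prec\dots\prec h'_s
$$
is a chain from $x$ to $y$, which proves (11).

For (12), take longest chains $h_1\prec\dots\prec h_r$ from $x$ to $yu$ and $h'_1\prec\dots\prec h'_s$ from $x$ to $zu$. Again we may assume that $r\ge2$ and $s\ge k+2$. If $z\in h_{r-1}^+$ or $y\in h'^+_{s-k-1}$, then (12) holds. Otherwise, $z\in h_r^-$ and $y\in h'^-_j$ for all $j\ge s-k$. The vertices $x,y,z,u$ then show that $h_r$ crosses these $k+1$ walls, contrary to (9).

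The triangle inequality for $\rho$ follows from (10). By (10) and (11), the Gromov product $\frac12(\rho(x,y)+\rho(x,z)-\rho(y,z))$ differs from $(x|yz)$ by an amount bounded in terms of $k$. So (12) is the hyperbolicity condition. ∎

The injective hull of a Gromov hyperbolic metric space is a geodesic hyperbolic space which contains it isometrically, and isometric actions extend to the hull [La13, Propositions 1.3 and 3.7]. Let $\Gamma$ act on the hull of $(V,\rho)$.

**The element $\tau$ is loxodromic.** Put $h_i=(\tau^iP,\tau^iQ)$. By Lemma 7, $h_i\prec h_{i+1}$ and $\tau^io\in Q$ for all $i\ge1$. Since $o\in P$, the element $\tau$ has infinite order. So $h_0\prec\dots\prec h_{M-1}$ is a chain from $o$ to $\tau^Mo$, and $\rho(o,\tau^Mo)>M$.

**The element $\tau$ satisfies WPD.** Given an integer $R\ge1$, put $M=2R+1$. We must show that only finitely many $g$ satisfy
$$
\rho(o,go)\le R\qquad\text{and}\qquad\rho(\tau^Mo,g\tau^Mo)\le R .
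$$
For such $g$, we have $go\in h_R^-$. Otherwise $h_0,\dots,h_{R-1}$ would be a chain from $o$ to $go$, giving $\rho(o,go)>R$. Similarly, $g\tau^Mo\in h_R^+$. Hence
$$
f(\tau^{-R}g\,\tau^Mo)-f(\tau^{-R}g\,o)\ge s_1-s_0 .
$$
By (6), this holds for only finitely many $g$.

**The group $\Gamma$ is not virtually cyclic.** Suppose that it is. Then $\langle\tau\rangle$ has finite index, so all vertex stabilisers are finite. The 1-skeleton of $X$ is then locally finite and has linear growth. Using the graph distance, put
$$
\eta_r(v)=\max\{0,\,1-\operatorname{dist}(o,v)/r\},\qquad\psi=\min\{1,\max\{0,\varphi\}\} .
$$
We have $\|d\eta_r\|^2=O(1/r)$, so $d(\eta_r\psi)\to d\psi$ in $\ell^2$ as $r\to\infty$. The function $\varphi$ is now harmonic everywhere and $\eta_r\psi$ has finite support, so $\langle d\varphi,d(\eta_r\psi)\rangle=0$. Hence $\langle d\varphi,d\psi\rangle=0$. But every edge contributes a nonnegative amount to this product, and the edge from $o$ to $o'$ contributes $1$. This contradiction completes the proof of Theorem 4.
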